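\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\Planted}{\mathcal{P}^{\mathrm{plant}}_{n,p}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\WP}{\textsf{WP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the complete convergence of\\ Warning Propagation on planted 3SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feige, Mossel and Vilenchik proved that \textsf{Warning Propagation} solves planted 3CNF formulas of sufficiently large constant density. With high probability it converges in $O(\log n)$ iterations, and its output can be completed to a satisfying assignment in linear time. We give a short, self-contained proof of this theorem. One first moment estimate replaces the construction and analysis of a core, and the cycles of the factor graph are handled without martingales and without a classification into types.
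\end{abstract}

\section{Introduction}

A CNF formula on a set $V$ of $n$ Boolean variables is a conjunction of clauses, each a disjunction of literals on distinct variables. In a 3CNF formula all clauses have three literals. Satisfying such formulas is hard in the worst case, so heuristics are often assessed on random inputs.

This paper concerns the \emph{planted distribution} $\Planted$. To sample from it, choose an assignment $\varphi$ uniformly, and keep each of the $7\binom n3$ clauses that $\varphi$ satisfies independently with probability $p=p(n)$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. We write $\#A$ for the size of a set $A$.

\subsection{Warning Propagation}

The \emph{factor graph} of a formula is the bipartite graph that joins each clause to its variables. For an edge $(C,x)$, let $\sg(C,x)$ be $1$ if $x$ is positive in $C$ and $-1$ if it is negative. A \emph{state} of \textsf{Warning Propagation} (\WP) places a message $(C\to x)\in\{0,1\}$ on every edge. When this message is $1$, we say that $C$ \emph{warns} $x$. The state determines the integers
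\[
B_x=\sum_{C\ni x}\sg(C,x)\,(C\to x),
\qquad
(x\to C)=B_x-\sg(C,x)\,(C\to x).
\]
A variable $y$ of $C$ \emph{opposes} $C$ if $\sg(C,y)\,(y\to C)<0$. To \emph{update} $C\to x$ is to set it to $1$ if all the other variables of $C$ oppose $C$ in the current state, and to $0$ otherwise. A state that no update changes is a \emph{fixed point}. The algorithm is as follows.

\begin{itemize}
\item[1.] Initialize the messages $C\to x$ with independent uniform bits.
\item[2.] Perform iterations until one of them changes no message. An \emph{iteration} draws a fresh uniformly random order of the edges, and updates the messages one at a time in that order.
\item[3.] Return the partial assignment $\psi$ in which $x$ is TRUE if $B_x>0$, FALSE if $B_x<0$, and unassigned if $B_x=0$.
\end{itemize}

\subsection{Main Results}

For a partial assignment $\psi$, let $\F|_\psi$ be obtained from $\F$ by deleting the clauses that $\psi$ satisfies and the literals that it falsifies. Clauses that become identical are kept as separate copies. We prove the theorem of Feige, Mossel and Vilenchik \cite{FMV} in the following explicit form. The constants have not been optimized.

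\begin{thm}\label{thm:main}
Let $\F$ be drawn from $\Planted$, where $d=pn^2\ge 10^5$. Then whp, over $\F$ and the random choices of the algorithm, the following hold.
\begin{enumerate}
\item \WP\ stops after at most $4\lceil\ln n\rceil+3$ iterations.
\item Its output $\psi$ assigns at least $(1-e^{-d/2000})n$ variables, and extends to a satisfying assignment $\varphi^*$ of $\F$.
\item $\F|_\psi$ is simple: the unit clause and pure literal rules reduce it to disjoint cycles of $2$-clauses, and it can be satisfied in time $O(n)$.
\end{enumerate}
\end{thm}

Here $d$ may depend on $n$, so the theorem covers all $10^5/n^2\le p\le1$. The companion result of \cite{FMV} on denser formulas follows from the same proof.

\begin{prop}\label{prop:dense}
If $p\ge 2000\ln n/n^2$, then whp \WP\ stops after at most two iterations and returns $\varphi$.
\end{prop}

The only earlier proof that we know is that of \cite{FMV}; our comparisons refer to its arXiv version. Following Alon and Kahale \cite{AK} and Flaxman \cite{Fl}, it constructs a \emph{core} of variables on which \WP\ is guaranteed to behave well. Bounding the size of the core takes several concentration arguments and a lemma on dense subformulas. A second, modified core is used to control the components outside the first. Convergence on a cycle is proved by a case analysis and a martingale, and consistency by following messages through the trees attached to the cycle.

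We keep the overall plan of \cite{FMV}: substitute the well-behaved variables, and show that the rest form small components with at most one cycle each. Also taken from \cite{FMV} are the cancellation described in Section~\ref{sec:outline}, the reduction in Lemma~\ref{lem:reduce}, and the division of messages into those heading towards, along and away from a cycle. The simplification comes from three changes.
\begin{itemize}
\item There is no core. We study the variables on which the actual run goes wrong, and control them by one estimate (Proposition~\ref{prop:count}).
\item Convergence on all cycles follows from the fact that a map $f:\{0,1\}\to\{0,1\}$ with a fixed point satisfies $f\circ f=f$ (Lemma~\ref{lem:converge}).
\item Consistency is proved for every fixed point by counting edges (Lemma~\ref{lem:consistent}).
\end{itemize}

Some other ingredients are standard. Examining a growing set of errors when it reaches a prescribed size is familiar from \cite{AK} and from expansion arguments for LDPC codes \cite{SS,BM}. The induction for \WP\ on trees appears in \cite{BMZ}, and satisfying each clause by a variable of its own is the idea of \cite{Tovey}. A general convergence theorem for parallel Warning Propagation on random graphs was proved by Cooley, Lee and Ravelomanana \cite{CLR}. It allows $\delta n$ exceptional messages, so it does not give Theorem~\ref{thm:main}. None of these results is assumed below.

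\subsection{Paper's organization}

Section~\ref{sec:outline} explains the idea of the proof. Section~\ref{sec:random} describes the part of the formula on which the run goes wrong, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} and Proposition~\ref{prop:dense}. The first moment calculation is deferred to Section~\ref{sec:count}.

\section{Proof Outline}\label{sec:outline}

By symmetry, we assume throughout that $\varphi$ is all TRUE. Thus every clause has a positive literal. A variable \emph{supports} a clause if it is the only positive variable of that clause.

Suppose that the variables sharing a clause with $x$ send only positive values. An update then sets $C\to x$ to $1$ exactly when $x$ supports $C$. There are about $d/2$ such clauses. Half of them warn $x$ from the start, so they always contribute at least about $d/4$ to $B_x$. Among its other clauses, $x$ is positive as often as negative on average. Their initial warnings are erased in random order, and roughly cancel at all times. So we expect $B_x$ to stay large.

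Say that $x$ \emph{fails} if $B_x$ is ever at most $1$. This requires either a large deviation in the clauses of $x$, or many clauses shared with variables that failed earlier. Rather than separate the two causes, we add up the inequalities $B_x\le1$ over a suitable set $S$, taking each at its own time of failure. The result is a single inequality that involves only the formula, the initial state and the first order. For small $S$ it has probability $e^{-\Omega(d\,\#S)}$. Union bounds then show that few variables fail, and that they form components of logarithmic size with at most one cycle each.

On such a component, the messages going around the cycle settle once they are updated in cyclic order twice in a row. The same estimate shows that the cycles are few and short, so whp this happens for all of them within $O(\log n)$ iterations. Finally, at a fixed point of a component, either $\psi$ agrees with $\varphi$ or it obeys every warning. In both cases $\psi$ is easy to complete.

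\section{Properties of a Random $\Planted$ Instance}\label{sec:random}

\subsection{Preliminaries}

Let $n$ be large, and put
\[
\eps=e^{-d/2000}\le e^{-50},\qquad \eta=10^{-4},\qquad L=\lceil\ln n\rceil .
\]
We let \WP\ go on iterating forever. This is harmless: if the algorithm stops, it has reached a fixed point, and further iterations change nothing. \emph{Time} $t$ refers to the state after $t$ single updates. Let $t(x)$ be the first time $t\ge0$ at which $B_x\le1$, or $\infty$ if there is none. The set of \emph{failing} variables is
\[
U=\{x\in V:\ t(x)<\infty\}.
\]
Since $y\to C$ differs from $B_y$ by at most $1$,
\begin{equation}\label{eq:before}
\text{before time $t(y)$, $y$ opposes exactly those clauses in which it is negative.}
\end{equation}

For each of the $7\binom n3$ potential clauses $C$ and each $x\in C$, draw a bit $\alpha(C,x)$ and a \emph{label} $\sigma(C,x)\in\{1,\dots,6\}$, uniformly and independently of each other and of $\F$. The initial state is given by $\alpha$. The first iteration sorts the edges by label and breaks ties uniformly at random. By symmetry this is a uniformly random order.

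For $S\subseteq V$, let $G(S)$ be the subgraph of the factor graph induced by $S$ and the clauses that meet $S$. The \emph{weight} of $S$ is
\[
W(S)=\sum_{C\in\F:\ \#(C\cap S)\ge2}\bigl(\#(C\cap S)-1\bigr).
\]
The number of edges of $G(S)$ minus its number of vertices is $W(S)-\#S$. Hence if $G(S)$ is connected then $W(S)\ge\#S-1$, with equality exactly when it is a tree, and $W(S)=\#S$ exactly when it has one cycle.

A cycle $x_1,C_1,x_2,\dots,x_r,C_r,x_1$, written from its variable of least index, carries two sequences of messages, which we call its \emph{rings}:
\[
(C_1\to x_2,\ C_2\to x_3,\ \dots,\ C_r\to x_1)
\quad\text{and}\quad
(C_r\to x_r,\ \dots,\ C_2\to x_2,\ C_1\to x_1).
\]
An iteration \emph{sweeps} a ring if it updates these $r$ messages in the listed order, possibly with other updates in between. This has probability $1/r!$.

\subsection{Weak Sets}

For $j\in\{1,\dots,6\}$ and $x\in C$, define
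\[
\xi_j(C,x)=
\begin{cases}
\alpha(C,x) & \text{if $x$ supports $C$,}\\
\alpha(C,x)\,\mathbf 1[\sigma(C,x)>j] & \text{if $x$ is positive in $C$ but does not support it,}\\
-\alpha(C,x)\,\mathbf 1[\sigma(C,x)\ge j] & \text{if $x$ is negative in $C$.}
\end{cases}
\]

\begin{defn}
A set $S\subseteq V$ is \textbf{weak} if, for some $J:S\to\{1,\dots,6\}$,
\[
Y_J(S):=\sum_{x\in S}\ \sum_{C\in\F:\ C\cap S=\{x\}}\xi_{J(x)}(C,x)\ \le\ \#S+2W(S).
\]
\end{defn}

Whether a set is weak depends only on $\F$, $\alpha$ and $\sigma$.

\begin{lem}\label{lem:weak}
Let $S\subseteq U$. Suppose that $t(y)\ge t(x)$ whenever $x\in S$ and $y\notin S$ share a clause of $\F$. Then $S$ is weak.
\end{lem}

\begin{proof}
Fix $x\in S$ and consider time $t(x)$. Choose $j=J(x)$ so that all edges with label below $j$ have been updated by this time, and none with label above $j$. One can take $j=1$ at time $0$, the label of the most recently updated edge during the first iteration, and $j=6$ afterwards.

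Let $C\in\F$ satisfy $C\cap S=\{x\}$. By \eqref{eq:before}, every update of $C\to x$ so far has produced $1$ if $x$ supports $C$, and $0$ otherwise. So if $x$ supports $C$, the message is at least $\alpha(C,x)$. If not, the message lies between $0$ and $\alpha(C,x)$; it equals $\alpha(C,x)$ when $\sigma(C,x)>j$, and $0$ when $\sigma(C,x)<j$. In every case $C$ contributes at least $\xi_j(C,x)$ to $B_x$. Each remaining clause of $x$ contributes at least $-1$.

Now add the inequalities $B_x\le1$ over $x\in S$, each at its time $t(x)$. A clause with $k\ge2$ variables in $S$ contributes at least $-k\ge-2(k-1)$ in total. Therefore $Y_J(S)-2W(S)\le\#S$.
\end{proof}

The following estimate is proved in Section~\ref{sec:count}.

\begin{prop}\label{prop:count}
Let $1\le s\le\eta n$ and $w\ge0$. The expected number of weak sets of size $s$ and weight at least $w$ is at most $(\eta n/s)^{s-w}\,\eps^{2s}$.
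\end{prop}

\subsection{The Factor Graph of the Failing Variables}

\begin{prop}\label{prop:structure}
Whp the following hold.
\begin{enumerate}
\item $\#U<\eps n$.
\item Each component of $G(U)$ has at most $L$ variables and at most one cycle.
\item Each ring in $G(U)$ is swept in two consecutive iterations among iterations $L+2,\dots,3L+1$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $s=\lceil\eps n\rceil\le\eta n$. If $\#U\ge s$, then the first $s$ variables to fail, with ties broken arbitrarily, form a weak set by Lemma~\ref{lem:weak}. Apply Proposition~\ref{prop:count} with $w=0$. Since $\eps\le s/n$ and $\eps\le1/2$, such a set exists with probability at most
\[
(n/s)^s\eps^{2s}\le\eps^s\le (s/n)\,2^{1-s}\le1/n .
\]

(b) The variables of a component of $G(U)$ also form a weak set $S$ by Lemma~\ref{lem:weak}, because a variable outside $S$ that shares a clause with $S$ never fails. By (a), we need only consider sizes $s=\#S\le\eta n$. The weight of $S$ is at least $s-1$, and at least $s+1$ if the component has more than one cycle. Proposition~\ref{prop:count} therefore bounds the probability that (a) holds and (b) does not by
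\[
\sum_{s>L}n\,\eps^{2s}+\sum_{s\ge1}\frac{s}{\eta n}\,\eps^{2s}=O(1/n).
\]

(c) The set $U$ may depend on the orders in all iterations, so we prove the claim for every weak set $S$ of size $s\le\eta n$ such that $G(S)$ is connected and has exactly one cycle. These sets have weight $s$, so their expected number is at most $\eps^{2s}\le2^{-s}$. They are determined by $\F,\alpha,\sigma$, and given these data, the orders after the first are independent and uniform.

Split iterations $L+2,\dots,3L+1$ into $L$ consecutive pairs. A given ring of $G(S)$ is swept in both iterations of a given pair with probability at least $(s!)^{-2}$. The expected number of rings for which no pair succeeds is thus at most
\[
\sum_{s\ge1}2\cdot2^{-s}\bigl(1-(s!)^{-2}\bigr)^{L}.
\]
As $L\to\infty$, this tends to $0$ by dominated convergence.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:dense}}\label{sec:proof}

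Fix a formula and a run that satisfy the conclusions of Proposition~\ref{prop:structure}. Everything in this section is deterministic.

A graph with at most one cycle in each component is a \emph{pseudoforest}. Every subgraph of a pseudoforest is again one, and has no more edges than vertices. A warning from $C$ to $x$ is \emph{wrong} if $x$ is negative in $C$.

\subsection{The effect of the variables that never fail}

Let $\F'$ be obtained from $\F$ by setting the variables outside $U$ to TRUE and simplifying. Every clause of $\F'$ has a positive literal, and the factor graph of $\F'$ is a subgraph of $G(U)$.

\begin{lem}\label{lem:reduce}
From the second iteration on, the messages on the edges of $\F'$ evolve as in a run of \WP\ on $\F'$ with the induced orders, and the values $B_x$, $x\in U$, are the same in both formulas. Once these messages stop changing, all other messages stop changing within one more iteration.
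\end{lem}

\begin{proof}
Apply \eqref{eq:before} to the variables outside $U$. A deleted clause contains such a variable positively, and this variable never opposes it. So after the first iteration the clause sends $0$ to all its variables in $U$. In a surviving clause, the deleted variables always oppose the clause, so omitting them affects no update. This proves the first assertion. By \eqref{eq:before} again, the result of any update in $\F$ depends only on the messages sent to $U$, which proves the second.
\end{proof}

\subsection{Convergence}

\begin{lem}\label{lem:fixed}
If every clause of a CNF formula has a positive literal, then \WP\ has a fixed point on this formula.
\end{lem}

\begin{proof}
Let $R$ be the set of states with no wrong warning, and let $T$ be the map that updates all messages simultaneously. In a state of $R$, a variable opposes $C$ exactly when it is negative in $C$ and is warned by another clause. Hence $T$ is monotone on $R$. It also maps $R$ into $R$: if all variables of $C$ other than $x$ are negative, then $x$ is positive. Starting from the zero state, the sequence $0\le T(0)\le T^2(0)\le\cdots$ therefore reaches a fixed point.
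\end{proof}

\begin{lem}\label{lem:converge}
No message of $\F'$ changes after iteration $4L+1$.
\end{lem}

\begin{proof}
Consider one component of $\F'$, from the second iteration on. Say that $C\to x$ \emph{reads} $D\to y$ if $y\in C$, $y\ne x$ and $D\ne C$. The result of updating a message is a function of the messages it reads.

A chain of messages, each reading the next, traces a non-backtracking walk $x,C,y,D,\dots$. If the chain uses no edge of a cycle, the walk is a path, so the chain has at most $L$ messages. Induction on the length of the longest chain in $M$ starting at a given message now yields the following.
\begin{quote}
$(*)$ Let $M$ be a set of messages that lie on no cycle. Suppose that the messages outside $M$ that are read by members of $M$ have stopped changing. Then after $L$ more iterations those in $M$ have stopped too, at values determined by these outside messages alone.
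\end{quote}
If the component is a tree, apply $(*)$ to all of its messages.

Otherwise, call $C\to x$ \emph{inward} if $C$ is farther from the cycle than $x$. Inward messages read only inward messages. By $(*)$, they are constant after iteration $L+1$, at values that do not depend on the starting state. In particular, these are their values in the fixed point of Lemma~\ref{lem:fixed}.

Let $(m_1,\dots,m_r)$ be a ring, and write $m_0=m_r$. Apart from inward messages, $m_i$ reads only $m_{i-1}$. So from now on its update has the form $m_i\leftarrow f_i(m_{i-1})$ for a fixed map $f_i:\{0,1\}\to\{0,1\}$. The fixed point of Lemma~\ref{lem:fixed} solves the equations $m_i=f_i(m_{i-1})$, so $f=f_r\circ\dots\circ f_1$ has a fixed point. Thus $f$ is constant or the identity, and $f\circ f=f$.

A sweep replaces $m_r$ by $f(m_r)$. The second of two consecutive sweeps therefore leaves $m_r$ unchanged, and at its end all the equations $m_i=f_i(m_{i-1})$ hold. By Proposition~\ref{prop:structure}(c), both rings are constant after iteration $3L+1$. Now apply $(*)$ to all messages off the cycle.
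\end{proof}

\subsection{Consistency}

\begin{lem}\label{lem:two}
Suppose that the factor graph of a formula is a pseudoforest and that each clause has at least two literals. Then the formula can be satisfied, in time linear in its size.
\end{lem}

\begin{proof}
As long as some variable occurs in exactly one clause, use it to satisfy that clause and delete the clause. No other clause is shortened. Apart from isolated variables, the graph that remains has minimum degree at least $2$ and no more edges than vertices. It is therefore a union of disjoint cycles. Orient each cycle, and satisfy each clause by the variable that follows it.
\end{proof}

Let $\psi$ be the partial assignment given by a fixed point. If $\psi$ falsifies the literal of $y$ in $C$, then $y$ opposes $C$, since $\sg(C,y)(y\to C)=\sg(C,y)B_y-(C\to y)<0$. Consequently, for $x\in C$,
\begin{equation}\label{eq:unit}
\text{if $\psi$ falsifies all literals of $C$ other than that of $x$, then $C$ warns $x$.}
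\end{equation}

\begin{lem}\label{lem:consistent}
Let $\Phi$ be a component of $\F'$, and let $\psi$ be given by any fixed point of \WP\ on $\Phi$. Then no variable receives two wrong warnings, and $\Phi|_\psi$ is satisfiable.
\end{lem}

\begin{proof}
Let $X$ be the set of variables that receive a wrong warning, and $\mathcal C$ the set of clauses that send one. Choose a positive variable $y_C$ in each $C\in\mathcal C$. As $C$ warns one of its negative variables, $y_C$ opposes $C$. This means that $(y_C\to C)<0$, and so $y_C\in X$.

Form a subgraph $K$ of the factor graph on $X\cup\mathcal C$ as follows. Each $x\in X$ contributes the edges along which it receives wrong warnings, and each $C\in\mathcal C$ contributes the edge $(C,y_C)$. Edges of the first kind are negative and those of the second kind are positive, so no edge is contributed twice. Every vertex contributes at least one edge, and $K$ is a pseudoforest, so every vertex contributes exactly one. This proves the first assertion. It also shows that each component of $K$ has as many edges as vertices, and thus contains a cycle. Since $\Phi$ has at most one cycle, $K$ is connected or empty.

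Let $C$ send a wrong warning to $x$, and put $y=y_C$. Then $B_x=(x\to C)-1$. Since $y$ receives only one wrong warning, $(y\to C)=-1$, and so $B_y=(C\to y)-1$. All variables of $C$ other than $x$ oppose $C$. Hence
\[
B_x\ge0\iff x\text{ opposes }C\iff (C\to y)=1\iff B_y\ge0 .
\]
By the connectivity of $K$, either $B_x\ge0$ for all $x\in X$, or $B_x<0$ for all $x\in X$.

In the first case $B_x\ge0$ for every variable of $\Phi$. So the all TRUE assignment, which satisfies $\Phi$, extends $\psi$.

In the second case, a variable in $X$ receives its one wrong warning and no other warning. A warned variable outside $X$ has $B_x>0$. Thus $\psi$ satisfies every clause that sends a warning. By \eqref{eq:unit}, each clause of $\Phi|_\psi$ has at least two literals, and Lemma~\ref{lem:two} applies.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:reduce} and~\ref{lem:converge}, no message of $\F$ changes after iteration $4L+2$. The algorithm therefore stops by the end of iteration $4L+3$, which is (a).

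Its output $\psi$ sets all variables outside $U$ to TRUE, and there are more than $(1-\eps)n$ of them. On $U$, the output is given by a fixed point of \WP\ on $\F'$. So $\F|_\psi=\F'|_\psi$, and this formula is satisfiable by Lemma~\ref{lem:consistent}. This proves (b).

For (c), we first check that $\F|_\psi$ has size $O(n)$. Its factor graph is a pseudoforest, so if $k$ of its clauses have at least two literals, then $2k\le k+n$. By \eqref{eq:unit}, each of its unit clauses comes from a clause that warns an unassigned variable $x$. Such a variable has $B_x=0$ and receives at most one wrong warning, so it receives at most two warnings. In total there are at most $3n$ clauses.

Now satisfy unit clauses and simplify until none is left. This takes time $O(n)$ and preserves satisfiability, so no empty clause arises. The procedure of Lemma~\ref{lem:two} satisfies the rest.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
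Here $\eps n\le1$, so $U$ is empty. By \eqref{eq:before}, every update of $C\to x$ gives $1$ if $x$ supports $C$ and $0$ otherwise. The second iteration thus changes nothing. All $B_x$ are at least $2$, so $\psi=\varphi$.
\end{proof}

\section{Proof of Proposition \ref{prop:count}}\label{sec:count}

Fix a set $S$ of size $s$ and a map $J:S\to\{1,\dots,6\}$, and write $Y=Y_J(S)$ and $W=W(S)$. These two random variables are independent: $Y$ involves the potential clauses with exactly one variable in $S$, and $W$ involves those with at least two. Put $z=\eta n/s\ge1$ and $\lambda=1/28$. By Markov's inequality and $e^{2\lambda}\le2$,
\begin{align}
\Pr[\,Y\le s+2W,\ W\ge w\,]
&\le \E\bigl[e^{\lambda(s+2W-Y)}z^{W-w}\bigr]\notag\\
&\le e^{\lambda s}z^{-w}\;\E\bigl[e^{-\lambda Y}\bigr]\;\E\bigl[(2z)^W\bigr].\label{eq:markov}
\end{align}
Each of the last two expectations is a product over potential clauses.

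Take $x\in S$ and two variables outside $S$, and let $j=J(x)$. There are seven potential clauses on this triple. The variable $x$ supports one, is positive in three others, and is negative in the last three. The means of the seven terms $\xi=\xi_j(C,x)$ therefore add up to
\[
\frac12+3\cdot\frac{6-j}{12}-3\cdot\frac{7-j}{12}=\frac14 .
\]
Each term has $|\xi|\le1$ and $\E[\xi^2]\le1/2$. As $e^{-u}\le1-u+u^2$ for $|u|\le1$, the factor that its clause contributes to $\E[e^{-\lambda Y}]$ is
\[
1+p\bigl(\E[e^{-\lambda\xi}]-1\bigr)\le\exp\bigl(p(-\lambda\E[\xi]+\lambda^2/2)\bigr).
\]
The product of the seven factors is at most $\exp(p(-\lambda/4+7\lambda^2/2))=e^{-p/224}$. The number of triples is $s\binom{n-s}2\ge s(n-2s)^2/2\ge0.49\,sn^2$. Hence
\[
\E\bigl[e^{-\lambda Y}\bigr]\le e^{-0.002\,ds}.
\]

At most $\frac72s^2n$ potential clauses have exactly two variables in $S$, and at most $\frac76s^3$ have three. When present, they add $1$ and $2$ to $W$, respectively. So
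\[
\E\bigl[(2z)^W\bigr]
\le\exp\Bigl(p\bigl(7s^2nz+\tfrac{14}3s^3z^2\bigr)\Bigr)
=\exp\Bigl(ds\bigl(7\eta+\tfrac{14}3\eta^2\bigr)\Bigr)
\le e^{0.0008\,ds}.
\]

Finally, sum \eqref{eq:markov} over the $\binom ns6^s\le(6ez/\eta)^s$ choices of $S$ and $J$. The expected number of weak sets of size $s$ and weight at least $w$ is at most
\[
z^{s-w}\Bigl(6e^{1+\lambda}\eta^{-1}e^{-0.0012\,d}\Bigr)^s
\le z^{s-w}e^{-0.001\,ds}=z^{s-w}\eps^{2s},
\]
because $6e^{1+\lambda}\eta^{-1}<e^{20}\le e^{0.0002\,d}$. \qed

\end{document}
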